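\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Radical liftings in codimension two, one line at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertone, Cioffi, Guida and Roggero that, over an infinite field of any characteristic, the ideal of an arithmetically Cohen-Macaulay scheme of codimension two has a radical lifting. In two variables, the lifting is built by adding collinear points, one line at a time. Each further variable is handled by a sum of Hilbert-Burch matrices. The proof uses no Gr\"obner bases, no degeneration to a monomial ideal and no theorem on flat families.

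As a complement, we obtain by linear algebra that the functor of liftings is representable and that, for these ideals, it is represented by an affine space.
\end{abstract}

\maketitle

\section*{Introduction}

The lifting problem of \cite{GGR,Ro} asks whether a given homogeneous ideal can be obtained from a radical one by setting to zero a variable that is not a zero-divisor. Over an infinite field, this is possible for monomial ideals \cite{H66,GGR}. Roitman \cite{Ro} proved that it is possible for every homogeneous ideal in two variables in characteristic zero, and that it can fail in two variables over a finite field.

Answering a question of Roberts \cite{Rlg}, Bertone, Cioffi, Guida and Roggero proved that \emph{over an infinite field, the saturated ideal of any arithmetically Cohen-Macaulay (aCM) scheme of codimension two has a radical lifting} \cite[Theorem 7.8]{BCGR}. Their proof, the only one known to us in this generality, runs as follows. In suitable coordinates, the ideal degenerates along a weight vector to a Cohen-Macaulay initial ideal. This monomial ideal has a radical lifting by the result just recalled. Lifting its syzygies, both along the degeneration and to the radical lifting, produces a flat family in a Hilbert scheme. Finally, Grothendieck's theorem on the openness of geometrically reduced fibres provides a reduced member of the family.

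We prove the same statement (Theorem \ref{th:main}) by two elementary inductions. The first one treats an ideal $H\subset K[x,y]$. We write $H=(f)+y(H:y)$, lift $(H:y)$ to a set of points and $f$ to a curve through them, and add the points where this curve meets a new line. The second one adds the remaining variables. If $H_0$ is a general hyperplane section of $H$, then $H$ and a radical lifting of $H_0$ have a common lifting, and \emph{any} lifting of a radical ideal is radical. Apart from textbook facts on depth, resolutions and discriminants, the only result we quote is the Hilbert-Burch Theorem. In particular, we assume neither the monomial case nor Roitman's theorem.

Several ingredients have appeared before. The step that adds collinear points is a basic double link in the sense of Lazarsfeld and Rao \cite{LaRa}; see \cite{GMS} for its use in building configurations in the plane. Deforming or lifting a scheme through its Hilbert-Burch matrix is classical \cite{Elli,CO}. The device of adding two such matrices and subtracting their common part comes from \cite{BCGR}, where it is applied to the Gr\"obner degeneration. We apply it to a hyperplane section instead, which is what makes the openness theorem unnecessary. We have not compared our argument in two variables with the proof in \cite{Ro}, and claim no priority for it in characteristic zero.

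Sections \ref{sec:gen} and \ref{sec:HB} contain two easy lemmas and the standard facts we need. The two inductions are carried out in Sections \ref{sec:plane} and \ref{sec:acm}. Section \ref{sec:scheme} is not needed for the main theorem. It gives short proofs of two other results of \cite{BCGR}: the scheme of liftings exists (Theorem \ref{th:rep}), and it is an affine space in the aCM case of codimension two (Theorem \ref{th:affine}). We end with two examples.

\section{Generalities}\label{sec:gen}

Let $S$ be a standard graded polynomial ring in $n$ variables over a field $K$, and let $t$ be a new variable of degree $1$. A \emph{form} is a homogeneous polynomial. If $F$ is a vector of polynomials, $(F)$ is the ideal generated by its entries.

\begin{definition}\label{def:lifting}
A homogeneous ideal $I\subseteq S[t]$ is a \emph{$t$-lifting} of a homogeneous ideal $H\subseteq S$ if
\begin{enumerate}[(a)]
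\item $(I:t)=I$;
\item $\{P|_{t=0} : P\in I\}=H$.
\end{enumerate}
\end{definition}

The next two lemmas are well known. The second is a case of a lemma of Buchsbaum and Eisenbud (see \cite[Lemma 2.2]{MiNa}).

\begin{lemma}\label{lem:radical}
Every $t$-lifting $I$ of a radical ideal $H$ is radical.
\end{lemma}

\begin{proof}
Suppose that $P$ is a form of least degree in $\sqrt I\setminus I$. Then $P|_{t=0}\in\sqrt H=H$, so $P=Q+tP'$ with forms $Q\in I$ and $P'$. By (a), $P'$ belongs to $\sqrt I$, hence to $I$ by minimality. Thus $P\in I$, a contradiction.
\end{proof}

Let $f$ be a column of forms $f_j$ of degrees $d_j$ that generate $H$. Let $M$ be a matrix whose rows are homogeneous generators, of degrees $e_i$, of the syzygies of $f$. To the entry $(i,j)$ of $M$ we assign the degree $e_i-d_j$, even if this entry is zero. A \emph{$t$-perturbation} of $f$, or of $M$, is a column, or a matrix, of forms of $S[t]$ with the same assigned degrees, which gives back $f$, or $M$, for $t=0$.

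\begin{lemma}\label{lem:syz}
If $F$ and $M'$ are $t$-perturbations of $f$ and $M$ such that $M'F=0$, then $(F)$ is a $t$-lifting of $H$.
\end{lemma}

\begin{proof}
Condition (b) is clear. For (a), suppose $tP=uF$ for a row $u$. Then $u|_{t=0}$ is a syzygy of $f$, so $u|_{t=0}=vM$ for a row $v$ over $S$. Hence $u-vM'=tw$ for a row $w$. It follows that $tP=twF$, so $P=wF\in(F)$.
\end{proof}

\section{Background: Hilbert-Burch matrices}\label{sec:HB}

We call a homogeneous ideal $H\subset S$ an \emph{aCM ideal of codimension $2$} if $S/H$ has depth and dimension $n-2$. For $n\geq 3$, these are the saturated ideals of the aCM subschemes of codimension two in $\mathbb P^{n-1}_K$. For $n=2$, they are the proper homogeneous ideals of finite colength.

For an $a\times(a+1)$ matrix $M$, let $\Delta(M)$ be the column of its maximal minors, taken with alternating signs. Laplace expansion gives $M\Delta(M)=0$. We use the following standard facts.

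\begin{enumerate}[(A)]
\item (Hilbert-Burch Theorem, \cite[Theorem 20.15]{Ei}.) If $H$ is aCM of codimension $2$, a minimal graded free resolution of $S/H$ has the shape
\[
0\longrightarrow S^{a}\xrightarrow{\ M\ } S^{a+1}\longrightarrow S .
\]
The entries of $\Delta(M)$ generate $H$, and the rows of $M$ generate their syzygies. We call $M$ a \emph{Hilbert-Burch matrix} of $H$.
\item Two minimal graded free resolutions of a module differ by graded changes of bases \cite[Theorem 1.6]{Ei2}.
\item If $I$ is a $t$-lifting of $H$, setting $t=0$ in a minimal graded free resolution of $S[t]/I$ gives one of $S/H$. Moreover, $I$ is aCM of codimension $2$ if and only if $H$ is (see \cite[Proposition 1.1.5 and Theorem 2.1.3]{BH}).
\end{enumerate}

\begin{corollary}\label{cor:minors}
If $M'$ is a $t$-perturbation of a Hilbert-Burch matrix $M$ of $H$, then the maximal minors of $M'$ generate a $t$-lifting of $H$.
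\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:syz} with $f=\Delta(M)$ and $F=\Delta(M')$.
\end{proof}

\section{Radical liftings in two variables}\label{sec:plane}

{\bf In this section and the next, $K$ is infinite, of any characteristic.}

A form $F\in K[x,y,t]$ of degree $d$ is \emph{monic} if its coefficient of $x^d$ is $1$. For $c\in K$, let $F_c:=F(x,ct,t)$ be its restriction to the line $y=ct$. We call a monic form $F$ \emph{separable} if, for some $c\in K$, the binary form $F_c$ has $d$ distinct zeros in $\mathbb P^1(\overline K)$. Having distinct zeros amounts to the non-vanishing of the discriminant, which is a polynomial in the coefficients of the binary form. So the condition then holds for all but finitely many $c$.

\begin{proposition}\label{prop:plane}
Let $H\subseteq K[x,y]$ be a homogeneous ideal of finite colength and let $f\in H$ be a monic form. Then $H$ has a radical $t$-lifting $I$ that contains a separable form $F$ with $F|_{t=0}=f$.
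\end{proposition}

\begin{proof}
Let $d=\deg f$. We use induction on $d+\dim_K K[x,y]/H$. If $d=0$, then $H=(1)$ and we take $I=(1)$ and $F=1$. Let $d>0$.

\smallskip
\emph{Case 1: $H$ contains a monic form of degree $d-1$.} By induction, $H$ has a radical $t$-lifting $I$ that contains a separable form $G$ of degree $d-1$. Take a form $P\in I$ with $P|_{t=0}=f$, and take $c$ such that $G_c$ has distinct zeros. Since $G$ is monic, $tG_c$ has $d$ distinct zeros. Hence so does $\mu P_c+tG_c$ for some $\mu\in K\setminus\{0\}$, because its discriminant is a polynomial in $\mu$ that does not vanish at $0$. The form $F:=P+\mu^{-1}tG\in I$ is as required.

\smallskip
\emph{Case 2: $H$ contains no monic form of degree $d-1$.} Then every form of degree less than $d$ in $H$ is divisible by $y$. So $H\subseteq(x^d,y)=(f,y)$, and therefore
\[
H=(f)+yH',\qquad\text{where } H':=(H:y).
\]
We have $H'\supsetneq H$, because $y$ is nilpotent in the non-zero ring $K[x,y]/H$. By induction, $H'$ has a radical $t$-lifting $I'$ that contains a separable form $F$ with $F|_{t=0}=f$.

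An associated prime of $I'$ does not contain $t$, so it contains $y-ct$ for at most one $c$. Hence we can choose $c$ such that $F_c$ has distinct zeros and $\ell:=y-ct$ satisfies $(I':\ell)=I'$. Put
\begin{equation}\label{eq:link}
I:=I'\cap(F,\ell)=(F)+\ell I'.
\end{equation}
The two expressions agree because $uF+v\ell\in I'$ if and only if $v\in I'$. The ring $K[x,y,t]/(F,\ell)\simeq K[x,t]/(F_c)$ is reduced, and $t$ is not a zero-divisor in it. So the first expression shows that $I$ is radical and that $(I:t)=I$. The second shows that setting $t=0$ in $I$ gives $(f)+yH'=H$. Finally, $F\in I$.
\end{proof}

\section{Radical liftings of an aCM scheme of codimension $2$}\label{sec:acm}

\begin{theorem}\label{th:main}
Over an infinite field, every aCM ideal $H\subset S$ of codimension $2$ has a radical $t$-lifting. In particular, this holds for the saturated ideal of every $0$-dimensional subscheme of $\mathbb P^2$.
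\end{theorem}

\begin{proof}
We use induction on $n$. If $n=2$, then $H\subset K[x,y]$ contains a power of $x$, and Proposition \ref{prop:plane} applies.

Let $n>2$. Since $S/H$ has positive depth and $K$ is infinite, some linear form $z$ is not a zero-divisor in $S/H$. Write $S=S_0[z]$, where $S_0$ is a polynomial ring in $n-1$ variables. Then $H$ is a $z$-lifting of an ideal $H_0\subset S_0$, which is aCM of codimension $2$ by (C). By induction, $H_0$ has a radical $t$-lifting $I_0\subset S_0[t]$.

Let $M$ and $N$ be Hilbert-Burch matrices of $H$ and $I_0$. By (C), both $M|_{z=0}$ and $N|_{t=0}$ are Hilbert-Burch matrices of $H_0$. By (B), they differ by graded changes of bases over $S_0$. Applying these changes to $N$, we may assume that they are the same matrix $M_0$, with the same assigned degrees. The matrix
\begin{equation}\label{eq:sum}
M':=M+N-M_0
\end{equation}
over $S_0[z,t]$ satisfies $M'|_{t=0}=M$ and $M'|_{z=0}=N$. By Corollary \ref{cor:minors}, applied once to $t$ and once to $z$, the ideal $I$ of maximal minors of $M'$ is both a $t$-lifting of $H$ and a $z$-lifting of $I_0$. As $I_0$ is radical, so is $I$, by Lemma \ref{lem:radical}.

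For the last assertion, the homogeneous coordinate ring of a $0$-dimensional subscheme of $\mathbb P^2$ has depth and dimension $1$.
\end{proof}

\section{The scheme of liftings}\label{sec:scheme}

{\bf In this section, $K$ is any field.} We reprove \cite[Theorems 4.3 and 7.5]{BCGR}.

For a Noetherian $K$-algebra $A$, a subscript $A$ denotes extension of scalars. Let $\underline{\mathrm L}_H(A)$ be the set of homogeneous ideals $I\subseteq S_A[t]$ that satisfy Definition \ref{def:lifting} with $H_A$ in place of $H$. Morphisms of algebras act by extension of ideals. Lemma \ref{lem:syz} and Corollary \ref{cor:minors} hold for perturbations with coefficients in $A$, with the same proofs, because the rows of $M$ still generate the syzygies of $f$ over $S_A$.

We use the coordinates of \cite{BCGR}, with an arbitrary complement of $H$ in place of the span of the terms outside an initial ideal.

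\begin{theorem}\label{th:rep}
For every homogeneous ideal $H\subseteq S$, $\underline{\mathrm L}_H$ is a functor, represented by a scheme $\mathrm L_H=\operatorname{Spec}B$, where $B$ is a finitely generated $\mathbb N$-graded algebra with $B_0=K$.
\end{theorem}

\begin{proof}
Let $f$ and $M$ be as in Section \ref{sec:gen}. Choose graded vector space complements $V$ of $H$ in $S$, and $U$ of the syzygies of $f$ in $\bigoplus_j S(-d_j)$. For a $t$-perturbation $F$ of $f$ over $A$, consider
\[
\delta_F\colon U_A[t]\oplus V_A[t]\longrightarrow S_A[t],\qquad (u,v)\longmapsto uF+v .
\]
This graded $A[t]$-linear map is bijective modulo $t$. Hence it is bijective: in each degree it is block triangular with respect to the powers of $t$, with invertible diagonal blocks. Let $\rho_F(P)$ be the second component of $\delta_F^{-1}(P)$. This remainder commutes with extension of scalars and with setting $t=0$. Call $F$ \emph{normal} if $F-f$ has entries in $V_A[t]$. We claim that $F\mapsto(F)$ is a bijection from the normal perturbations with $\rho_F(MF)=0$ onto $\underline{\mathrm L}_H(A)$.

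If $\rho_F(MF)=0$, then $MF=TF$ for a matrix $T$ whose rows are homogeneous elements of $U_A[t]$ of degrees $e_i$. The rows of $T|_{t=0}$ are syzygies of $f$ that lie in $U_A$, so they vanish. Thus $M-T$ is a $t$-perturbation of $M$ that annihilates $F$, and $(F)$ is a lifting by Lemma \ref{lem:syz}.

Conversely, let $I$ be a lifting. Then $I\cap V_A[t]=0$. Indeed, dividing a non-zero element by the highest possible power of $t$ and setting $t=0$ would give a non-zero element of $H_A\cap V_A$. Let $F$ be any $t$-perturbation of $f$ with entries in $I$. Since $\rho_F(P)\equiv P$ modulo $(F)$, the map $\rho_F$ vanishes on $I$. Hence $I=(F)$ and $\rho_F(MF)=0$. Moreover, $f-\rho_F(f)$ is a normal perturbation with entries in $I$, and it is the only one because $I\cap V_A[t]=0$. This proves the claim.

Now take the normal perturbation with indeterminate coefficients
\[
F_j=f_j+\sum_{k\geq1}\sum_{v}C_{jkv}\,t^kv,
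\]
where $v$ runs over a basis of $V_{d_j-k}$. Let $\mathfrak h\subset K[C]$ be generated by the coefficients of $\rho_F(MF)$. By the claim, $B:=K[C]/\mathfrak h$ represents $\underline{\mathrm L}_H$. Give weight $k$ to $C_{jkv}$, weight $-1$ to $t$ and weight $0$ to $S$. Then $F$ and $M$ have weight $0$ and $\delta_F$ preserves weights, so $\mathfrak h$ is homogeneous. Finally, $\mathfrak h\subseteq(C)$ because $Mf=0$.
\end{proof}

\begin{theorem}\label{th:affine}
If $H$ is aCM of codimension $2$, then $\mathrm L_H$ is an affine space over $K$.
\end{theorem}

\begin{proof}
Let $M$ be a Hilbert-Burch matrix of $H$ and $f=\Delta(M)$. By the previous proof, every $I\in\underline{\mathrm L}_H(A)$ equals $(F)$, with $M'F=0$, for some $t$-perturbations $F$ of $f$ and $M'$ of $M$. We claim that $F=\Delta(M')$. Otherwise $F-\Delta(M')=t^kE$, with $k\geq1$ and $E_0:=E|_{t=0}\neq0$. From $M'E=0$ we get $ME_0=0$. Since $M$ has rank $a$ and the $f_j$ have no common factor, the columns annihilated by $M$ are the multiples of $f$, over $S$ and hence over $S_A$. But the $j$-th entry of $E_0$ has degree $d_j-k<d_j$, a contradiction.

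Using minimal homogeneous generators of $B$, choose a surjection $q\colon K[Y]\to B$ from a polynomial ring such that $\ker q\subseteq(Y)^2$. The universal lifting over $B$ is generated by the minors of a $t$-perturbation $M'$ of $M$. Choose preimages in $K[Y]$ of the coefficients of $M'-M$. By Corollary \ref{cor:minors}, we obtain a lifting over $K[Y]$ whose extension by $q$ is the universal one. It corresponds to a morphism $s\colon B\to K[Y]$ with $qs=\mathrm{id}_B$.

For every variable $Y_i$, we then have $sq(Y_i)-Y_i\in\ker q\subseteq(Y)^2$. So $sq$ preserves the part of lowest standard degree of every non-zero polynomial, and is therefore injective. Hence $q$ is an isomorphism.
\end{proof}

\section{Examples}

\begin{example}
The ideal $H=(x^2-y^2,\ xy+2y^2,\ y^3)$ is lifted in \cite[Example 8.3]{BCGR}, where characteristics $2$ and $13$ are treated separately. Here $f=x^2-y^2$ and $(H:y)=(x+2y,\ y^2)$. The latter has the radical lifting $I'=(x+2y,\ y(y-t))$, which contains $F=(x-y)(x+y+t)$. For any $c$ with $c(c-1)(2c+1)\neq0$, formula \eqref{eq:link} gives the $t$-lifting
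\[
I=\bigl((x-y)(x+y+t),\ (x+2y)(y-ct),\ y(y-t)(y-ct)\bigr).
\]
In every characteristic, this is the ideal of the four distinct points $(0:0:1)$, $(-2:1:1)$, $(c:c:1)$ and $(-c-1:c:1)$.
\end{example}

\begin{example}
The ideal $H=(x^2-yz,\ xy,\ y^2)$ defines a scheme of length three supported at a point of $\mathbb P^2$. It is a $z$-lifting of $H_0=(x,y)^2$, which has the radical $t$-lifting $I_0=(x(x-t))+(y-t)(x,y)$. The matrices in \eqref{eq:sum} are
\[
M=\begin{pmatrix}x&y&0\\ z&x&y\end{pmatrix},\quad
N=\begin{pmatrix}x&y&0\\ 0&x-t&y-t\end{pmatrix},\quad
M'=\begin{pmatrix}x&y&0\\ z&x-t&y-t\end{pmatrix}.
\]
The minors of $M'$ generate $I=(x,y)\cap(y-t,\ x^2-xt-zt)$. Thus $H$ lifts to the ideal of the union of a line and a smooth conic in $\mathbb P^3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCGR}
C.~Bertone, F.~Cioffi, M.~Guida, and M.~Roggero, \emph{The scheme of liftings and applications}, J. Pure Appl. Algebra \textbf{220} (2016), 34--54. Results are numbered as in arXiv:1312.7700.

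\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem{CO}
L.~Chiantini and F.~Orecchia, \emph{Plane sections of arithmetically normal curves in $\mathbb P^3$}, Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math., vol.~1389, Springer, 1989, pp.~32--42.

\bibitem{Ei}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{Ei2}
D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in Mathematics, vol.~229, Springer, 2005.

\bibitem{Elli}
G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\mathbf P^e$ \`a c\^one de Cohen-Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 423--431.

\bibitem{GGR}
A.~V. Geramita, D.~Gregory, and L.~Roberts, \emph{Monomial ideals and points in projective space}, J. Pure Appl. Algebra \textbf{40} (1986), 33--62.

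\bibitem{GMS}
A.~V. Geramita, J.~Migliore, and L.~Sabourin, \emph{On the first infinitesimal neighborhood of a linear configuration of points in $\mathbb P^2$}, arXiv:math/0411445.

\bibitem{H66}
R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{29} (1966), 5--48.

\bibitem{LaRa}
R.~Lazarsfeld and P.~Rao, \emph{Linkage of general curves of large degree}, Algebraic geometry: open problems (Ravello, 1982), Lecture Notes in Math., vol.~997, Springer, 1983, pp.~267--289.

\bibitem{MiNa}
J.~Migliore and U.~Nagel, \emph{Lifting monomial ideals}, Comm. Algebra \textbf{28} (2000), 5679--5701.

\bibitem{Rlg}
L.~G. Roberts, \emph{On the lifting problem over an algebraically closed field}, C. R. Math. Rep. Acad. Sci. Canada \textbf{11} (1989), 35--38.

\bibitem{Ro}
M.~Roitman, \emph{On the lifting problem for homogeneous ideals in polynomial rings}, J. Pure Appl. Algebra \textbf{51} (1988), 205--215.

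\end{thebibliography}

\end{document}
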